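\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{df}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{{}^t\!}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ran}{range}

\title[Jet determination in codimension two]
{Segre varieties and the $2$-jet determination problem in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc-Centi and Meylan showed that a local automorphism of a Levi
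nondegenerate generic submanifold of codimension $2$ is determined by its
first derivatives and by the second normal derivatives of its normal
component. We give a short self-contained proof, which rests on one identity
along the Segre varieties of the model quadric. It applies to submanifolds
of class $C^2$.
\end{abstract}

\maketitle

\section{Introduction}

How much of the Taylor series of a biholomorphism does one need to know, once
it is required to preserve a given real submanifold? The question belongs to
the local equivalence problem initiated by Poincar\'e. For a Levi
nondegenerate hypersurface, the work of Chern and Moser \cite{CM} shows that
the $2$-jet at a point is enough.

For nondegenerate real-analytic submanifolds of higher codimension, some
finite jet is still enough \cite{Be1,Za,BER}. The claim that the $2$-jet
always suffices turned out to be false: see \cite{BlMe2} for the gap in its
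proof and \cite{Me,GM} for counterexamples.

\medskip

We are concerned with codimension $2$. Let $M\subset\C^{n+2}$ be a generic
submanifold through $0$, written in standard coordinates
$(z,w)\in\C^n\times\C^2$ as a perturbation of its model quadric
\[
\Q=\{\im w=\la z,\bar z\ra\}
\]
(see Section 2). Let $\Aut(M,0)$ be the group of germs of biholomorphisms
which fix $0$ and send $M$ into $M$. We prove the following result. For $M$ of
class $C^3$, it is the main theorem of Blanc-Centi and Meylan
\cite[Theorem 1.1]{BlMe}.

\begin{theo}\label{main}
Let $M\subset\C^{n+2}$ be a generic submanifold of codimension $2$ and of
class $C^2$. Assume that, at $0$, it has finite type $m=(2)$ and its Levi map
is nondegenerate. Then an element $h=(z+f,w+g)$ of $\Aut(M,0)$ is determined
by
\begin{itemize}
\item the first derivatives $\dfrac{\partial f}{\partial z}(0)$,
$\dfrac{\partial f}{\partial w}(0)$, $\dfrac{\partial g}{\partial w}(0)$,
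\smallskip
\item the second derivatives
$\dfrac{\partial^2 g}{\partial w_j\partial w_l}(0)$, $j,l=1,2$.
\end{itemize}
\end{theo}

No second derivative of $f$ appears in this list, so the statement is stronger
than $2$-jet determination. In this form it already fails in codimension $3$
(Remark \ref{codim3}). As usual, the theorem is deduced from a property of the
space $\g$ of polynomial infinitesimal automorphisms
$F\,\partial_z+G\,\partial_w$ of $\Q$, defined by \eqref{tangent} below.

\begin{theo}\label{tool}
Let $\Q$ be the model quadric of a submanifold as in Theorem \ref{main}, and
let $(F,G)\in\g$.
\begin{enumerate}
\item The polynomials $F$ and $G$ have degree at most $2$.
\item If $(F,G)$ has zero $1$-jet at $0$, and all the derivatives
$\partial_{w_j}\partial_{w_l}G(0)$ vanish, then $(F,G)=0$.
\end{enumerate}
\end{theo}

The earlier proofs work with the weighted grading of $\g$. In \cite{BlMe},
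rigid vector fields are integrated with respect to $w$, and the weights are
treated separately. Beloshapka \cite{Be2} and Tumanov \cite{Tu} start from the
explicit equations for the component of weight $3$, prove that it vanishes,
and then use Tanaka's principle that all higher components vanish with it.
Their arguments reach codimension $3$, and Tumanov's covers CR diffeomorphisms
of class $C^5$; the conclusion there is determination by the whole $2$-jet.
The shortest route to that conclusion known to us is in \cite{Tu}. It combines
Lemma \ref{generic} below with a criterion due to Bertrand and Meylan
\cite{BeMe} (see Remark \ref{anyd}).

We decompose elements of $\g$ by \emph{ordinary} degree instead. The Segre
varieties of $\Q$ through $0$ are linear subspaces, so every homogeneous
component of degree at least $2$ satisfies one and the same identity,
\eqref{segre}. Differentiating it once eliminates all degrees $\ge 3$
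together, and degree $2$ is settled by a lemma of linear algebra. We need no
description of the weighted components, no prolongation theory, and no prior
knowledge that $\g$ has finite dimension.

Several ingredients are borrowed. Passing to the term of lowest weight is the
method of \cite{CM}, used in higher codimension in \cite{Be1,BlMe}. Restricting
a complexified identity to Segre sets and differentiating it is the technique
of \cite{BER,Za}, and a related differentiation occurs in
\cite[Section 5]{Tu}. The stability of $\g$ under $\partial/\partial w_j$ is
also the starting point of the integrations in \cite{BlMe}. Everything we use
is proved below.

\medskip

Section 2 fixes the notation and shows that the Segre varieties through $0$
cover a dense set. Section 3 passes from $M$ to $\Q$ and establishes
\eqref{segre}. Both theorems are proved in Section 4.

\section{Preliminaries}

Write $w=u+iv$. Choose linear coordinates with $T_0M=\{v=0\}$, and remove the
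pluriharmonic quadratic terms by a substitution $w\mapsto w+q(z)$. In these
\emph{standard coordinates}, $M$ is the graph $v=\psi(z,u)$ of a $C^2$ map with
\begin{equation}\label{standard}
\psi(0)=0,\qquad d\psi(0)=0,\qquad \psi(z,0)=\la z,\bar z\ra+o(|z|^2).
\end{equation}
Here $\la\cdot,\cdot\ra$ is the $\C^2$-valued \emph{bilinear} map
\[
\la z,\zeta\ra=(\tr\zeta A_1z,\ \tr\zeta A_2z),\qquad z,\zeta\in\C^n,
\]
and $A_1,A_2$ are Hermitian matrices. Finite type $m=(2)$ and nondegeneracy of
the Levi map mean, respectively, that
\begin{itemize}
\item[(a)] $A_1$ and $A_2$ are linearly independent,
\item[(b)] $\ker A_1\cap\ker A_2=\{0\}$.
\end{itemize}
Both conditions are assumed from now on.

\begin{df}
We write $\g$ for the space of holomorphic polynomial maps
$(F,G):\C^{n+2}\to\C^n\times\C^2$ such that
\begin{equation}\label{tangent}
\im G(z,w)=2\re\la F(z,w),\bar z\ra
\quad\text{for } w=u+i\la z,\bar z\ra,\ z\in\C^n,\ u\in\R^2 .
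\end{equation}
\end{df}

Condition \eqref{tangent} says that the real part of
$F\,\partial_z+G\,\partial_w$ is tangent to $\Q$. Differentiating it in $u_j$,
we see that $\g$ is stable under $\partial/\partial w_j$.

The Segre varieties of $\Q$ through $0$ are the subspaces
$\{w=2i\la z,\zeta\ra\}$, $\zeta\in\C^n$. Let $S$ be their union, and consider
the closed algebraic cone
\[
\Sigma=\{z\in\C^n : A_1z \text{ and } A_2z
\text{ are linearly dependent over }\C\}.
\]
The first assertion of the next lemma is known; it is proved with block
matrices in \cite[Section 7]{Tu}.

\begin{lem}\label{generic}
We have $\Sigma\ne\C^n$. Consequently $\Sigma$ is nowhere dense, and $S$ is
dense in $\C^{n+2}$.
\end{lem}

\begin{proof}
Suppose that $\Sigma=\C^n$. Take a ball on which $\tr\bar zA_1z\neq0$. On this
ball $A_1z\ne0$, so $A_2z=\lambda(z)A_1z$ with $\lambda$ holomorphic. But
$\lambda(z)=\tr\bar zA_2z/\,\tr\bar zA_1z$ is real. So $\lambda$ is constant
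and $A_2=\lambda A_1$, contrary to (a). Finally, for $z\notin\Sigma$ the linear
map $\zeta\mapsto\la z,\zeta\ra$ is onto $\C^2$, so $S$ contains
$(\C^n\setminus\Sigma)\times\C^2$.
\end{proof}

\section{The basic identities}

In the next statement only, $z$ has weight $1$ and $w$ has weight $2$, and
$f_\nu$, $g_\nu$ are the parts of weight $\nu$ of the Taylor series of $f$, $g$.

\begin{prop}\label{lowest}
Let $h=(z+f,w+g)\in\Aut(M,0)$, where $(f,g)\not\equiv0$ has zero $1$-jet at
$0$. Let $\mu$ be the least integer such that
$(F,G)=(f_{\mu+1},g_{\mu+2})$ is nonzero. Then $(F,G)\in\g$.
\end{prop}

\begin{proof}
Fix $z\in\C^n$ and $u\in\R^2$, and put $w=u+i\la z,\bar z\ra$. For small
$t>0$, let $p_t$ be the point of $M$ above $(tz,t^2u)$. By \eqref{standard},
$p_t=(tz,t^2w+o(t^2))$. Hence
\[
f(p_t)=t^{\mu+1}\big(F(z,w)+o(1)\big),\qquad
g(p_t)=t^{\mu+2}\big(G(z,w)+o(1)\big).
\]
Both quantities are also $O(t^2)$, because $(f,g)$ has zero $1$-jet. Since
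$p_t$ and $h(p_t)$ lie on $M$,
\begin{equation}\label{difference}
\im g(p_t)=\psi\big(tz+f(p_t),\,t^2u+\re g(p_t)\big)-\psi(tz,t^2u).
\end{equation}
The segment joining the two arguments of $\psi$ consists of points of the form
$(tz+O(t^2),O(t^2))$. By \eqref{standard} and the first order Taylor formula
for $d\psi$, the differential of $\psi$ is, uniformly on this segment,
\[
(\delta z,\delta u)\longmapsto
2t\re\la\delta z,\bar z\ra+o(t)\,|\delta z|+O(t)\,|\delta u| .
\]
So the right side of \eqref{difference} equals
$2t^{\mu+2}\re\la F(z,w),\bar z\ra+o(t^{\mu+2})$. Dividing by $t^{\mu+2}$ and
letting $t\to0$ gives \eqref{tangent}.
\end{proof}

From now on, $F^{(k)}$ and $G^{(k)}$ denote the homogeneous parts of ordinary
degree $k$ in $(z,w)$. We write $\bar F$ and $\bar G$ for the polynomials with
conjugate coefficients.

\begin{prop}\label{identities}
Let $(F,G)\in\g$. Then
\begin{equation}\label{reflection}
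G(z,w)=\bar G(0,w)+2i\la z,\bar F(0,w)\ra ,
\end{equation}
and, for every $k\ge2$,
\begin{equation}\label{segre}
G^{(k)}(z,w)=2i\la F^{(k)}(z,w),\zeta\ra
\quad\text{whenever } w=2i\la z,\zeta\ra .
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{tangent} is a polynomial identity in $(z,\bar z,u)$. We may
therefore replace $\bar z$ by an independent variable $\zeta\in\C^n$, and $u$
by $\tau+i\la z,\zeta\ra$ with $\tau\in\C^2$. This gives
\[
G(z,w)-2i\la F(z,w),\zeta\ra
=\bar G(\zeta,\tau)+2i\la z,\bar F(\zeta,\tau)\ra,
\qquad w=\tau+2i\la z,\zeta\ra .
\]
Setting $\zeta=0$ yields \eqref{reflection}. Now set $\tau=0$ and fix $\zeta$.
Then $w$ is linear in $z$, so the part of degree $k$ in $z$ of the left side is
$G^{(k)}-2i\la F^{(k)},\zeta\ra$. The right side is affine in $z$, and
\eqref{segre} follows.
\end{proof}

\section{The homogeneous components for the quadric}

We first show that the right side of \eqref{segre} determines $F^{(k)}$.

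\begin{lem}\label{injective}
Let $F:\C^{n+2}\to\C^n$ be a polynomial map such that
$\la F(z,w),\zeta\ra=0$ whenever $w=2i\la z,\zeta\ra$. Then $F=0$.
\end{lem}

\begin{proof}
Suppose not. By (b), we may assume that $A_1F\not\equiv0$, after exchanging
the indices if necessary. By Lemma \ref{generic}, the points $(z,w)$ with
$z\notin\Sigma$, $w\neq0$ and $A_1F(z,w)\ne0$ form a dense set. Fix such a
point and put
\[
y=(w_2A_1-w_1A_2)z\neq0 .
\]
The solutions $\zeta$ of $2i\la z,\zeta\ra=w$ form an affine subspace of
codimension $2$ which misses the origin. It lies in the hyperplane
$\{\tr\zeta y=0\}$, and hence spans this hyperplane. By hypothesis, the linear
forms $\zeta\mapsto\tr\zeta A_jF(z,w)$, $j=1,2$, vanish on it. So $A_1F(z,w)$
and $A_2F(z,w)$ are both multiples of $y$, and the first is nonzero. Therefore
$F(z,w)\in\Sigma$ and $y\in A_1(\Sigma)$. By density,
\[
(w_2A_1-w_1A_2)z\ \text{ lies in the closure of } A_1(\Sigma)
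\quad\text{for all }(z,w)\in\C^{n+2}.
\]
Taking $w=(-1,0)$ gives $\ran A_2\subset\ran A_1$. As the matrices are
Hermitian, $\ker A_1\subset\ker A_2$, so $A_1$ is invertible by (b). In
particular $A_1(\Sigma)$ is closed. Taking $w=(0,1)$ now gives $\Sigma=\C^n$,
which contradicts Lemma \ref{generic}.
\end{proof}

We deduce Theorem \ref{main} from Theorem \ref{tool}, and then prove the
latter.

\begin{proof}[Proof of Theorem \ref{main}]
Let $h'$ and $h''$ be elements of $\Aut(M,0)$ for which the listed derivatives
agree. Their differentials at $0$ preserve the complex tangent space
$\{w=0\}$. So they are equal to one and the same map
$L(z,w)=(Bz+Cw,Dw)$, with $D$ invertible. Put
\[
h=(h')^{-1}\circ h''=(z+f,w+g)\in\Aut(M,0).
\]
Then $(f,g)=L^{-1}(h''-h')+O(|(z,w)|^3)$. Thus $(f,g)$ has zero $1$-jet.
Moreover, the quadratic part of $g$ is $D^{-1}$ times that of the
$w$-component of $h''-h'$, so it contains no monomial $w_jw_l$.

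If $h$ is not the identity, Proposition \ref{lowest} provides a nonzero
$(F,G)\in\g$ whose terms are among those of $(f,g)$. This contradicts Theorem
\ref{tool}\,(2). Hence $h'=h''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tool}]
(1) Let $k\ge3$. Differentiate \eqref{segre} with respect to $\zeta$ in a
direction $\eta\in\C^n$, and divide by $2i$. For $w=2i\la z,\zeta\ra$ we get
\[
\sum_{j=1}^2\tr\eta A_jz\,
\Big(\partial_{w_j}G^{(k)}-2i\la\partial_{w_j}F^{(k)},\zeta\ra\Big)
=\la F^{(k)},\eta\ra .
\]
Each bracket on the left is zero, by \eqref{segre} applied in degree
$k-1\geq2$ to $\partial_{w_j}(F,G)\in\g$. As $\eta$ is arbitrary, (b) shows
that $F^{(k)}$ vanishes on $S$. By \eqref{segre}, so does $G^{(k)}$. Since $S$
is dense, $F^{(k)}=0$ and $G^{(k)}=0$.

\smallskip
(2) By (1), the map $(F,G)$ is homogeneous of degree $2$, and $G(0,w)=0$ by
assumption. So \eqref{reflection} reads $G=2i\la z,\bar F(0,w)\ra$. The left
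side is homogeneous of degree $2$ and the right side of degree $3$, whence
$G=0$. Now \eqref{segre} with $k=2$ is the hypothesis of Lemma
\ref{injective}, and $F=0$.
\end{proof}

\begin{rem}\label{anyd}
Section 3 and the proof of Theorem \ref{tool}\,(1) use the codimension only
through the density of $S$. They therefore give determination by the whole
$2$-jet for $C^2$ submanifolds of any codimension $d$, provided that
$\bigcap_j\ker A_j=\{0\}$ and that $A_1z,\dots,A_dz$ are linearly independent
over $\C$ for some $z$. This is the criterion of Bertrand and Meylan
\cite{BeMe}; see also \cite[Section 6]{Tu}.
\end{rem}

\begin{rem}\label{codim3}
Lemma \ref{injective} is special to codimension $2$, as an example from
\cite[Section 5]{BlMe} shows. The quadric in $\C^7$ given by
\[
v_1=|z_3|^2,\qquad v_2=|z_4|^2,\qquad v_3=2\re(z_1\bar z_3+z_2\bar z_4)
\]
satisfies the conditions of Remark \ref{anyd}. It is preserved by
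\[
(z,w)\longmapsto(z_1+iw_2z_3,\ z_2-iw_1z_4,\ z_3,\ z_4,\ w),
\]
and the derivatives listed in Theorem \ref{main} do not distinguish this map
from the identity.
\end{rem}

\end{document}
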